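\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\DeclareMathOperator{\osc}{osc}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\la{\langle}
\def\ra{\rangle}
\def\ve{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp exponential moments for invariant measures]
{Sharp exponential moments for invariant measures of semilinear diffusions
and the tails of the stochastic Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Es-Sarhir and Stannat proved that invariant measures of semilinear diffusions
in a Hilbert space have all polynomial moments under a Lyapunov condition.
Under a weaker condition we obtain Gaussian moments, with the optimal constant
and up to the endpoint of the regularity scale. For the Burgers equation with
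noise $(-\Delta)^\gamma dW$, $\gamma<\frac14$, we show that the tails are in
fact lighter than Gaussian, and we find their exact order in every $L^p$ norm.
For space-time white noise the $L^2$ norm exceeds $r$ with probability
$\exp(-(\theta_2+o(1))r^3)$, where $\theta_2$ is given by an inviscid
variational problem. For the supremum norm the exponent has order
$r^3/\log^2r$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
This paper is concerned with the tails of invariant measures $\mu$ of equations
\begin{equation}\label{sde}
dX(t)=\big(AX(t)+B(X(t))\big)\,dt+G\,dW_t,\qquad t\ge0,
\end{equation}
on a separable real Hilbert space $H$. Here $A$ is negative and self-adjoint,
$B$ is an unbounded nonlinearity and $W$ is a cylindrical Wiener process. The
covariance $GG^*$ need not have finite trace, so It\^o's formula for
$\|X\|^2$ is not available.

\medskip\noindent
Es-Sarhir and Stannat \cite[Theorem 3.3]{ES} showed that a Lyapunov condition
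with dissipation $\alpha\|y\|_{\gamma_1}^2$ implies
$\int(1+\|x\|_\sigma^2)\|x\|^{p}\,d\mu<\infty$ for all $p\ge0$ and
$\sigma<\gamma_1$. Their method, a randomly damped stochastic convolution,
comes from \cite{FG,DD}. De Vecchi, Jan\'ak and Priola \cite{DJP} recently
combined it with the Bou\'e--Dupuis formula. For the Burgers equation with
$G=(-A)^\gamma$, $0\le\gamma<\frac14$, they proved that
$\E\exp(\theta\sup_{t\le T}\|X(t)\|^2)<\infty$ for some $\theta>0$, and deduced
exponential integrability of $\mu$. Bai, Feng and Zhao \cite{BFZ2} use the same
formula for an abstract criterion for exponential estimates, which they apply
to stationary laws and their large deviations; see also \cite{BFZ1}.

\medskip\noindent
Our purpose is to find the optimal estimates. In the abstract setting we prove
(Theorem \ref{main} and Corollary \ref{corES}) that
\[
\int\|x\|_\sigma^m\,e^{\theta\|x\|^2}\mu(dx)<\infty
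\quad\text{if}\quad\sigma\le\gamma_1,\quad m\sigma\le2\gamma_1,\quad
\theta<\frac{\alpha}{\|(-A)^{-\gamma_1}G\|^2},
\]
and that none of the three conditions can be relaxed in general.

\medskip\noindent
For the Burgers equation even the best Gaussian bound is far from the truth.
For all $\gamma<\frac14$ and $1\le p\le\infty$ we prove (Theorem \ref{tails})
that $-\log\mu(\|u\|_{L^p}>r)$ is comparable, for large $r$, to
\begin{equation}\label{Lambda}
\Lambda_p(r):=\begin{cases}
r^3/\log^2r&\text{if }\gamma=0,\ p=\infty,\\
r^{(3-4\gamma)/(1-1/p)}&\text{if }\gamma>0,\ \frac3{4\gamma}<p\le\infty,\\
r^3&\text{in all other cases.}
\end{cases}
\end{equation}
If $p<\infty$ and $4\gamma p<3$, which always includes $p=2$, we identify the
leading constant by a large deviation principle (Theorem \ref{ldp}). In the
remaining cases we obtain the order only. For spatially smooth forcing, cubic
tails were predicted by instanton calculations \cite{GM,BFKL}. We know of no
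earlier proof of a tail lighter than Gaussian for white or rougher noise.

\medskip\noindent
The probabilistic ingredient is Borell's inequality, used as in the generalized
Fernique theorem of Friz and Oberhauser \cite{FO}. It splits the stochastic
convolution into a small path and the response to a square integrable control.
The abstract result then follows from an energy estimate. For the Burgers
equation we use Oleinik's one-sided estimate, a standard tool when the force is
smooth \cite{BK}. Our force is too rough for it. On each time scale we therefore
replace the potential of the force by its sup-convolution \cite{LL}, and we show
that the errors are summable over the scales. The limit problem is described by
the Lax--Oleinik formula, as in \cite{EKMS,GIKP}.

\medskip\noindent
We write $V_\sigma$, $\sigma\in\R$, for the scale of spaces with norms
$\|x\|_\sigma=\|(-A)^\sigma x\|$. Our standing assumptions are as follows.
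\begin{enumerate}
\item[${\bf(H_0)}$] $A$ is self-adjoint, and $-Ae_n=\lambda_ne_n$ for an
orthonormal basis $(e_n)$, with $0<\lambda_1\le\lambda_2\le\dots\to\infty$.
\item[${\bf(H_1)}$] $B:H\to V_{-1/2}$ is measurable (it is set to zero outside
its natural domain).
\item[${\bf(H_2)}$] $G\in L(H,V_{-1/2})$, and
$W_A(t):=\int_0^te^{(t-s)A}G\,dW_s$ has continuous paths in a separable Banach
space $E$ that is continuously embedded in $H$.
\item[${\bf(H_3)}$] $X$ is an adapted mild solution of \eqref{sde} whose law
$\mu$ does not depend on time, and one of the following holds almost surely:
\begin{enumerate}
\item[(a)] $V_{1/2}\hookrightarrow E$ and
$B(X)\in L^1(0,1;H)+L^2(0,1;V_{-1/2})$;
\item[(b)] $G\in L(H)$, and $U=X-W_A$ is continuous on $[0,1]$, locally
absolutely continuous on $(0,1]$, and satisfies $U\in D(A)$ and $U'=AU+B(X)$ in
$H$ at almost every time.
\end{enumerate}
\end{enumerate}
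Conditions (a) and (b) serve only to justify the energy estimate. Regularity as
in (b) is used tacitly in \cite[Lemma 3.1]{ES}. The letters $c$ and $C$ denote
positive constants that may change from line to line.

\section{A pathwise decomposition of the stochastic convolution}

\noindent
In this section only ${\bf(H_0)}$ and ${\bf(H_2)}$ are used. Let
$\mathcal X=C([0,1];E)$. For $g\in L^2(0,1;H)$ put
$Sg(t)=\int_0^te^{(t-s)A}Gg(s)\,ds$. The law of $W_A$ is a centred Gaussian
measure on $\mathcal X$, and the unit ball of its Cameron--Martin space is
$\mathcal B=\{Sg:\|g\|_{L^2}\le1\}$.

We recall three facts, see \cite{Bog}. The set $\mathcal B$ is compact. Every
ball centred at $0$ has positive measure. Finally, if $K$ is closed and
$\P(W_A\in K)\ge\Phi(a)$, where $\Phi$ is the standard normal distribution
function, then $\P(W_A\in K+r\mathcal B)\ge\Phi(a+r)$ for $r\ge0$. This is
Borell's inequality \cite{Bor}.

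\begin{proposition}\label{dec}
Let $\rho>0$ and $\pi_\rho=\P(\|W_A\|_{\mathcal X}\le\rho)$.
\begin{enumerate}
\item[(i)] There is a measurable function $R_\rho$ of $W_A$ such that almost
every path can be written as $W_A=z+Sg$ with $\|z\|_{\mathcal X}\le\rho$ and
$\|g\|_{L^2}\le R_\rho$. Moreover
\begin{equation}\label{Rtail}
\P(R_\rho>r)\le e^{-(r-r_0)^2/2},\qquad r\ge r_0,
\end{equation}
where $r_0$ depends only on a positive lower bound for $\pi_\rho$.
\item[(ii)] For every deterministic $g$ we have
$\P(\|W_A-Sg\|_{\mathcal X}\le\rho)\ge\pi_\rho\,e^{-\|g\|_{L^2}^2/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K$ be the closed ball of radius $\rho$, and let
$R_\rho=\inf\{r:W_A\in K+r\mathcal B\}$. As $\mathcal B$ is compact, the sets
$K+r\mathcal B$ are closed and a finite infimum is attained. Choose $r_0\ge0$
with $\Phi(-r_0)\le\pi_\rho$. Borell's inequality gives \eqref{Rtail}. Part (ii)
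follows from the Cameron--Martin formula and Jensen's inequality, because $K$
is symmetric.
\end{proof}

\noindent
The control $g$ in (i) is not adapted. This does no harm, since it enters only
deterministic estimates.

\section{Gaussian estimates on invariant measures}

\noindent
We now fix $\gamma_1\ge0$ and impose a Lyapunov condition for small
perturbations only.
\begin{enumerate}
\item[${\bf(H_4)}$] $\kappa:=\|(-A)^{-\gamma_1}G\|_{L(H)}<\infty$, and there are
$\alpha,\delta,\rho>0$ such that
\[
\la Ay+B(y+w),y\ra\le-\alpha\|y\|_{\gamma_1}^2+\delta
\qquad\text{for }y\in D(A),\ \|w\|_E\le2\rho .
\]
\end{enumerate}
Put $\theta_*=\alpha/\kappa^2\in(0,\infty]$. Decompose $W_A=z+Sg$ as in
Proposition \ref{dec}(i), and let $Y=X-z$.

\begin{lemma}\label{energy}
For $0<\theta_1<\theta_*$ there are $c,C>0$ such that almost surely, for
$t\le1$,
\[
\|Y(t)\|^2\le e^{-ct}\|X(0)\|^2+2\delta+\frac{R_\rho^2}{2\theta_1},\qquad
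\int_0^1\|Y\|_{\gamma_1}^2\,dt\le C\big(1+\|X(0)\|^2+R_\rho^2\big).
\]
\end{lemma}

\begin{proof}
We have $Y=X-W_A+Sg$. So $Y$ is a mild solution of $Y'=AY+B(Y+z)+Gg$ with
$Y(0)=X(0)$. In case (b) it is a strong solution, since
$Sg\in L^2(0,1;D(A))\cap H^1(0,1;H)$. In case (a) the linear theory gives
$Y\in C([0,1];H)\cap L^2(0,1;V_{1/2})$ and the energy identity. In that case the
inequality in ${\bf(H_4)}$ extends to $y\in V_{1/2}$ and $\|w\|_E\le\rho$. To
see this, apply it to $\Pi_ny$ and $w+y-\Pi_ny$, where $\Pi_n$ projects onto
$e_1,\dots,e_n$, and let $n\to\infty$.

In both cases we use
$2\la Gg,Y\ra\le2\theta_1\kappa^2\|Y\|_{\gamma_1}^2+\|g\|^2/(2\theta_1)$ and
obtain
\[
\frac d{dt}\|Y\|^2+2(\alpha-\theta_1\kappa^2)\|Y\|_{\gamma_1}^2
\le2\delta+\frac{\|g\|^2}{2\theta_1}.
\]
Since $\|Y\|_{\gamma_1}\ge\lambda_1^{\gamma_1}\|Y\|$, both claims follow by
integration.
\end{proof}

\noindent
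This leads to the first main result.

\begin{theorem}\label{main}
Assume ${\bf(H_0)}$--${\bf(H_4)}$ and let $0<\theta<\theta_*$.
\begin{enumerate}
\item[(i)] $\int e^{\theta\|x\|^2}\mu(dx)<\infty$. The bound depends only on
$\theta$, the constants in ${\bf(H_4)}$, $\lambda_1$, the norm of
$E\hookrightarrow H$ and a lower bound for $\pi_\rho$.
\item[(ii)] If $0<\sigma\le\gamma_1$, $0\le m\le2\gamma_1/\sigma$ and
$\E\|W_A(1)\|_\sigma^2<\infty$, then
\[
\int\|x\|_\sigma^m\,e^{\theta\|x\|^2}\mu(dx)<\infty .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\theta_1\in(\theta,\theta_*)$ and take $c$ from Lemma \ref{energy}. Choose
$\ve>0$ with $(1+\ve)^2\theta<\theta_1$ and $b:=(1+\ve)e^{-c}<1$. Since $z$ is
bounded,
\begin{equation}\label{Xbound}
\|X(t)\|^2\le(1+\ve)e^{-ct}\|X(0)\|^2+\eta\quad(t\le1),\qquad
\eta:=C+\frac{1+\ve}{2\theta_1}R_\rho^2 .
\end{equation}
The variable $\eta$ is independent of $X(0)$, and
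$\E e^{(1+\ve)\theta\eta}<\infty$ by \eqref{Rtail}.

(i) By stationarity, $\xi=\|X(0)\|^2$ is stochastically dominated by
$b\xi+\eta$. By iteration it is dominated by $b^n\xi+\sum_{j<n}b^j\eta_j$, where
the $\eta_j$ are independent copies of $\eta$. Letting $n\to\infty$, it is
dominated by $\sum_{j\ge0}b^j\eta_j$. Jensen's inequality gives
\[
\E e^{\theta\xi}\le\prod_{j\ge0}\E e^{\theta b^j\eta}
\le\big(\E e^{\theta\eta}\big)^{1/(1-b)} .
\]

(ii) We may take $m=2\gamma_1/\sigma$. Write $X=Y+W_A-Sg$. Interpolation gives
$\|Y\|_\sigma^m\le\|Y\|_{\gamma_1}^2\|Y\|^{m-2}$. The Cauchy--Schwarz inequality
gives $\|Sg(t)\|_\sigma^2\le R_\rho^2\,\E\|W_A(1)\|_\sigma^2$. Each moment of
$\|W_A(t)\|_\sigma$ is bounded for $t\le1$, by Gaussianity. Hence, by Lemma
\ref{energy} and (i), $\int_0^1\|X\|_\sigma^m\,dt$ has moments of all orders. By
\eqref{Xbound}, (i) and independence, $\sup_{t\le1}e^{\theta\|X(t)\|^2}$ lies in
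$L^{1+\ve}(\P)$. Stationarity and H\"older's inequality now yield
\[
\int\|x\|_\sigma^me^{\theta\|x\|^2}d\mu
\le\E\Big[\sup_{t\le1}e^{\theta\|X(t)\|^2}\int_0^1\|X\|_\sigma^m\,dt\Big]
<\infty.\qedhere
\]
\end{proof}

\noindent
In \cite{ES} one has $G=\sqrt Q$, where $Q$ is bounded and $Qe_n=q_ne_n$. It is
assumed there that $\gamma_1\le\gamma_2$, that
$\sum_n\lambda_n^{2\gamma_2-2\vartheta}q_n<\infty$ for some $\vartheta<\frac12$,
and that for some $s\ge2$
\begin{equation}\label{ESL}
\la Ay+B(y+w),y\ra\le-\alpha\|y\|_{\gamma_1}^2
+C\|w\|_{\gamma_2}^s\big(1+\|y\|_{\gamma_1}^2\big)+C
\end{equation}
for all $y\in D(A)$ and $w\in V_{\gamma_2}$.

\begin{cor}\label{corES}
Under these assumptions and ${\bf(H_3)}$ with $E=V_{\gamma_2}$, the conclusions
of Theorem \ref{main} hold whenever
\[
0<\sigma\le\gamma_1,\qquad0\le m\sigma\le2\gamma_1,\qquad
\theta<\alpha\inf_n\lambda_n^{2\gamma_1}/q_n .
\]
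\end{cor}

\begin{proof}
By \cite[Corollary 2.2]{ES}, applied to the tails of the eigenfunction series of
$W_A$, this series converges in $C([0,1];V_{\gamma_2})$. This gives
${\bf(H_2)}$ and $\E\|W_A(1)\|_\sigma^2<\infty$. By \eqref{ESL}, ${\bf(H_4)}$
holds with $\alpha-C(2\rho)^s$ in place of $\alpha$, and $\rho$ may be taken
arbitrarily small.
\end{proof}

\begin{proposition}
None of the three upper bounds in Corollary \ref{corES} can be relaxed, already
for $\gamma_1=\gamma_2=\frac12$.
\end{proposition}

\begin{proof}
Let $B=0$ and $\alpha=1$, and let $Q\ne0$ have finite rank. Under $\mu$ the
variable $\la x,e_n\ra$ is centred normal with variance $q_n/(2\lambda_n)$. So
the integral diverges at $\theta=\min_n\lambda_n/q_n$.

For the other two bounds take $Q=0$. Choose probability weights $(p_n)_{n\ge3}$
with $\sum p_n\lambda_n^\ve=\infty$ for every $\ve>0$. Suppose that
\begin{equation}\label{simple}
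\la B(x),x\ra\le C,\qquad\|B(x)\|_{-1/2}\le C(1+\|x\|_{1/2}^2).
\end{equation}
Then \eqref{ESL} holds with $\alpha=\frac12$ and $s=3$, because
$\la B(x),y\ra=\la B(x),x\ra-\la B(x),w\ra$ for $x=y+w$.

First let $x_n=\lambda_n^{-1/2}e_n$, $B(x_n)=-Ax_n$, and $B=0$ elsewhere. Then
\eqref{simple} holds and $\mu=\sum p_n\delta_{x_n}$ is invariant. We have
$\int\|x\|_\sigma^md\mu=\infty$ for all $\sigma>\frac12$ and $m>0$.

Next let $x_n(t)=a(t)e_1+e_2/n+b(t)e_n$. Here $(a,b)$ runs periodically through
the triangle $(3,0)\to(2,1)\to(1,0)\to(3,0)$ with $|\dot a|=1+\lambda_nb^2$.
These orbits are disjoint. Put $B(x_n(t))=\dot x_n(t+)-Ax_n(t)$, and $B=0$
elsewhere. On the first two sides $a\dot a+b\dot b\le-1-\lambda_nb^2$, and on
the third side $b=0$. Hence \eqref{simple} holds. The period lies in $[2,4]$,
and the time spent in $\{b\ge\frac12\}$ is at least $1/(1+\lambda_n)$. Choose the
$n$th orbit with probability $p_n$ and a uniform phase. This gives a stationary
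solution with
$\int\|x\|_\sigma^md\mu\ge c\sum p_n\lambda_n^{m\sigma-1}=\infty$ whenever
$m\sigma>1$.
\end{proof}

\section{Pathwise estimates for the controlled Burgers equation}\label{sec4}

\noindent
The energy estimate does not see the Burgers nonlinearity. In this section we
derive deterministic bounds that exploit it. Let $H=L^2(0,1)$, let
$A=\partial_x^2$ with Dirichlet conditions, and let $G=(-A)^\gamma$ with
$\gamma<\frac14$. Let $E$ be the space of continuous functions vanishing at $0$
and $1$. We write $|\cdot|_p$ for the $L^p$ norm, $[\cdot]_a$ for the H\"older
seminorm and $\osc=\sup-\inf$. Consider
\begin{equation}\label{CB}
y_t=y_{xx}+\partial_x(y+z)^2+(-A)^\gamma g,\qquad
y(0)\in H,\quad\|z\|_{\mathcal X}\le1 .
\end{equation}
All constants below are independent of $y(0)$, $z$ and $g$, unless indicated.

We extend $y$, $z$ and $g$ to odd functions on $\R/2\mathbb Z$. Let $F$ be the
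even primitive of $(-A)^\gamma g$ with mean zero, so that
$\|F(t)\|_{H^{1-2\gamma}}\le C\|g(t)\|$. Then $y=\phi_x$, where $\phi$ is even,
periodic and solves
\begin{equation}\label{HJ}
\phi_t=\phi_{xx}+(\phi_x+z)^2+F .
\end{equation}

We make two reductions. First, by the standard theory (see \cite{DDT}),
\eqref{CB} has a unique mild solution in $C([0,1];H)$, and it is continuous in
$E$ for $t>0$. Given $t_0>0$, approximate $y(t_0)$ and $z$ uniformly, and $g$ in
$L^2$, by smooth odd data with $|z|\le1$. The corresponding solutions are smooth,
as $e^\phi$ solves a linear equation. They converge uniformly on $[t_0,1]$, by
the bound $|e^{tA}\partial_xf|_\infty\le Ct^{-1/2}|f|_\infty$ and Gronwall's
lemma. So it suffices to prove estimates at positive times for smooth data.
Second, $(-A)^{\gamma-\gamma'}$ is a contraction for $\gamma\le\gamma'$. So an
upper bound proved for $\gamma'$ also holds for $\gamma$.

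In the next three lemmas $(q,m)$ is one of the pairs
\begin{equation}\label{pairs}
\big(\infty,\tfrac32+2\gamma\big)\ \text{ with }|\gamma|<\tfrac14,\qquad
(1+2\gamma,1+2\gamma)\ \text{ with }0<\gamma<\tfrac14 .
\end{equation}
In both cases $q>1$ and $1<m<2$. For $\tau>0$ let
\[
F^\tau(t,x)=\sup_{x'\in\R}\big(F(t,x')-|x-x'|^2/\tau^2\big).
\]
Then $F^\tau\ge F$ and $F^\tau_{xx}\ge-2/\tau^2$.

\begin{lemma}\label{supconv}
At each time, $|F^\tau-F|_q^m\le C\tau^{4-2m}\|g\|^2$.
\end{lemma}

\begin{proof}
Let $b=2-m$ and $\mathcal N(x)=\sup_{x'\ne x}|F(x')-F(x)|/|x'-x|^b$. The
expression $\mathcal Nd^b-d^2/\tau^2$ is positive only if
$d^m<\mathcal N\tau^2$. Hence $(F^\tau-F)^m\le\tau^{2b}\mathcal N^2$.

For the first pair $b=\frac12-2\gamma$, and $|\mathcal N|_\infty\le C\|g\|$ by
Sobolev embedding. For the second pair $b=1-2\gamma\in(\frac12,1)$, and we need
$|\mathcal N|_2\le C\|F\|_{H^b}$. This is classical (cf. \cite{DS}), and we
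recall the argument. Fix $b'\in(\frac12,b)$. Morrey's inequality on
$K=[x-d,x+d]$ gives
\[
(\osc_KF)^2\le Cd^{2b'-1}\iint_{K\times K}
\frac{|F(x_1)-F(x_2)|^2}{|x_1-x_2|^{1+2b'}}\,dx_1dx_2 .
\]
Divide by $d^{2b}$, integrate in $x$ and sum over $d=1,\frac12,\frac14,\dots$.
This yields
\[
|\mathcal N|_2^2\le C\sum_dd^{2b'-2b}\iint_{|x_1-x_2|\le2d}
\frac{|F(x_1)-F(x_2)|^2}{|x_1-x_2|^{1+2b'}}\,dx_1dx_2
\le C\|F\|_{H^b}^2.\qedhere
\]
\end{proof}

\noindent
Now fix $t\in(0,1]$ and $R,N\ge1$ such that
\begin{equation}\label{RN}
\int_0^t\|g\|^2ds\le R^2,\qquad\sup_{t/2\le s\le t}|y(s)|_\infty\le N .
\end{equation}
Write $D_\ell\phi(x)=2\phi(t,x)-\phi(t,x+\ell)-\phi(t,x-\ell)$.

\begin{lemma}\label{semiconvex}
There are functions $v_\tau\ge0$, $0<\tau\le t/2$, such that for all $x$ and
$\ell>0$
\begin{equation}\label{second}
D_\ell\phi(x)\le2\ell^2/\tau+12N\tau+v_\tau(x+\ell)+v_\tau(x-\ell),
\end{equation}
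and
\begin{equation}\label{hardy}
\int_0^{t/2}\tau^{m-4}|v_\tau|_q^m\,d\tau\le CR^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\tau$, and let $s\in[0,\tau]$ denote the time elapsed since $t-\tau$. Let
$\psi$ be the classical solution of $\psi_s=\psi_{xx}+\psi_x^2+F^\tau$ with
$\psi=\phi$ at $s=0$; note that $F^\tau$ is Lipschitz. We claim that
\begin{equation}\label{oleinik}
\psi_{xx}\ge-\frac1{2s}-\frac1\tau .
\end{equation}
If $F^\tau$ is smooth, then $w=\psi_{xx}$ satisfies
$w_s\ge w_{xx}+2\psi_xw_x+2w^2-2/\tau^2$. The right side of \eqref{oleinik} is a
strict subsolution that starts from $-\infty$, so the maximum principle gives
the claim. In general we mollify $F^\tau$. This preserves the lower bound on
$F^\tau_{xx}$, and the solutions converge uniformly.

The difference $\zeta=\psi-\phi$ vanishes at $s=0$ and solves
\[
\zeta_s=\zeta_{xx}+2\psi_x\zeta_x-\zeta_x^2+(F^\tau-F)-(2zy+z^2),
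\]
where $|2zy+z^2|\le3N$. By the maximum principle, $\zeta\ge-3Ns$. Put
$v=(\zeta-3Ns)_+$, and let $v_\tau$ be its value at $s=\tau$. Then
\eqref{second} follows from $\phi=\psi-\zeta$ and \eqref{oleinik}.

For $q<\infty$ multiply the equation by $qv^{q-1}$, integrate by parts and use
\eqref{oleinik}. This gives
\[
\frac d{ds}|v|_q^q\le\Big(\frac1s+\frac2\tau\Big)|v|_q^q
+q\,|v|_q^{q-1}|F^\tau-F|_q .
\]
Since $v=O(s)$ and $q>1$, we obtain
$|v_\tau|_q\le C\int_0^\tau(\tau/s)^{1/q}|F^\tau-F|_q\,ds$. For $q=\infty$ the
same bound follows from the maximum principle. By Lemma \ref{supconv},
\[
\tau^{m-4}|v_\tau|_q^m\le
C\Big(\int_0^1(1-\eta)^{-1/q}\|g(t-\eta\tau)\|^{2/m}d\eta\Big)^m .
\]
Minkowski's inequality in $L^m(d\tau)$ bounds the left side of \eqref{hardy} by
$CR^2\big(\int_0^1(1-\eta)^{-1/q}\eta^{-1/m}d\eta\big)^m$. The last integral is
finite because $q,m>1$.
\end{proof}

\noindent
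For $j\ge0$ define
\[
\ell_j=2^{-j},\qquad d_j=\ell_j^{-1}D_{\ell_j}\phi,\qquad
h_j=4\sqrt N+2\ell_j/t,\qquad\hat d_j=(d_j-5h_j)_+ .
\]
The next estimate is the source of the exponent $3$.

\begin{lemma}\label{cubic}
We have
\begin{align}
\sum_{j\ge0}\ell_j^{4\gamma}|\hat d_j|_\infty^3&\le CR^2
\qquad\text{if }|\gamma|<\tfrac14,\label{cubA}\\
\sum_{j\ge0}\ell_j^{4\gamma-1}|\hat d_j|_3^3&\le CR^2
\qquad\text{if }0<\gamma<\tfrac14.\label{cubB}
\end{align}
\end{lemma}

\begin{proof}
Let $h\ge h_j$ and $\tau=\ell_j/h$. Then $\tau\le t/2$ and $12N/h\le h$. By
\eqref{second}, $d_j(x)>5h$ implies
$\max_\pm v_\tau(x\pm\ell_j)>\ell_j^2/\tau$. Therefore
\[
\hat d_j(x)^3\le C\int_{h_j}^\infty h^2\,1_{\{d_j(x)>5h\}}\,dh
\le C\ell_j^3\sum_\pm\int_0^{t/2}
1_{\{\tau v_\tau(x\pm\ell_j)>\ell_j^2\}}\,\frac{d\tau}{\tau^4}.
\]
For \eqref{cubA} take the supremum in $x$ and multiply by $\ell_j^{4\gamma}$.
For \eqref{cubB} integrate in $x$ and multiply by $\ell_j^{4\gamma-1}$. In each
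case the resulting power of $\ell_j$ is $2m$, with $m$ from the corresponding
pair in \eqref{pairs}. Since
$\sum_j\ell_j^{2m}1_{\{\ell_j^2<\tau v\}}\le C(\tau v)^m$, both claims follow
from \eqref{hardy}.
\end{proof}

\noindent
Let $y^{(i)}(t,x)=2^i\big(\phi(t,x+2^{-i})-\phi(t,x)\big)$ for $i\ge-1$. By
periodicity, $y^{(-1)}=0$. Put
\[
\Theta(R)=\begin{cases}
R^{2/3}&\text{if }\gamma<0,\\
(R\log(e+R))^{2/3}&\text{if }\gamma=0,\\
R^{2/(3-4\gamma)}&\text{if }\gamma>0.
\end{cases}
\]

\begin{proposition}\label{bounds}
Let $\gamma<\frac14$, $0<t\le1$, $R\ge1$ and $\int_0^t\|g\|^2ds\le R^2$. Then:
\begin{enumerate}
\item[(i)] $|y(t)|_\infty\le C(1/t+\Theta(R))$.
\item[(ii)] $|y(t)|_p\le C_p(1/t+R^{2/3})$ if $1\le p<\infty$ and
$4\gamma p\le3$.
\item[(iii)] If $t=1$, then
$|y(1)-y^{(i)}(1)|_1\le C(2^{-ci}R^{2/3}+R^{3/5})$ for all $i\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $|\gamma|<\frac14$. Let $a=\frac12-2\gamma\in(0,1)$. Suppose that
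$N$ satisfies \eqref{RN}, $N\ge2/t$ and $N^{1+a}\ge R$. We use Duhamel's formula
on $[t-N^{-2},t]$. The control contributes a term of norm at most $CR$ in
$H^{1-2\gamma}\subset C^a$. Hence
\[
[y(t)]_a\le CN^{1+a}+CN^2\int_0^{N^{-2}}s^{-(1+a)/2}ds+CR\le CN^{1+a}.
\]
At time $t$ we have the identity
$y^{(j)}-y^{(j-1)}=\frac12d_j(\cdot+\ell_j)$, and
$|y-y^{(J)}|\le\ell_J^a[y]_a$. So for all $i\ge-1$ and $J\ge0$,
\begin{equation}\label{master}
y-y^{(i)}\le\sum_{i<j\le J}\hat d_j(\cdot+\ell_j)
+10(J+1)\sqrt N+\frac{10}t+C\ell_J^aN^{1+a}.
\end{equation}
As $y$ is odd, the case $i=-1$ controls every norm $|y|_p$.

(i) Suppose in addition that $N\ge L(1/t+\Theta(R))$, where $L\ge2$ will be
chosen large. This implies $N\ge2/t$ and $N^{1+a}\ge R$. Let $J$ be minimal with
$\ell_J\le\ve/N$, where $\ve\in(0,1)$ is fixed so that the last term of
\eqref{master} is at most $N/8$. By \eqref{cubA} and H\"older's inequality,
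\[
\sum_{j\le J}|\hat d_j|_\infty
\le CR^{2/3}\Big(\sum_{j\le J}\ell_j^{-2\gamma}\Big)^{2/3}
\le CR^{2/3}\times\begin{cases}
1&\text{if }\gamma<0,\\
(\log N)^{2/3}&\text{if }\gamma=0,\\
N^{4\gamma/3}&\text{if }\gamma>0.
\end{cases}
\]
Divided by $N$, the right side is at most $C/L$, $C(\log L)^{2/3}/L$ or
$CL^{4\gamma/3-1}$, respectively. The two middle terms of \eqref{master},
divided by $N$, also tend to zero uniformly as $L\to\infty$. So there is
$L=L(\gamma)$ for which $|y(t)|_\infty\le N/4$.

Now let $L^*=\sup_{0<s\le t}|y(s)|_\infty/(1/s+\Theta(R))$. This is finite for
smooth data. If $L^*\ge L$, the preceding step applies at every time $s\le t$
with $N=2L^*(1/s+\Theta(R))$. It gives $L^*\le L^*/2$, which is absurd. Thus
$L^*<L$.

(ii) We may assume $\gamma>0$ and $p=3/(4\gamma)$. By (i) we can take
$N=C(1/t+R)$. Let $J$ be minimal with $\ell_J^aN^{1+a}\le1$. The last three
terms of \eqref{master} are then at most $C(1/t+R^{3/5})$. Put
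$\beta=(1-4\gamma)/3$ and $U=\sup_j\ell_j^{-\beta}\hat d_j(\cdot+\ell_j)$. By
\eqref{cubB}, $|U|_3\le CR^{2/3}$. We use \eqref{cubA} and, following Hedberg
\cite{He}, split the sum where the two bounds meet:
\[
\sum_j\hat d_j(\cdot+\ell_j)
\le\sum_j\min\big(\ell_j^\beta U,\ C\ell_j^{-4\gamma/3}R^{2/3}\big)
\le CU^{4\gamma}R^{2(1-4\gamma)/3}.
\]
Since $|U^{4\gamma}|_p=|U|_3^{4\gamma}$, this proves (ii).

(iii) Keep the choices made in (ii). The function $y-y^{(i)}$ has mean zero on
$\R/2\mathbb Z$, so its $L^1$ norm is twice that of its positive part. Now use
\eqref{master} and $|\hat d_j|_3\le C\ell_j^\beta R^{2/3}$.
\end{proof}

\noindent
We finally identify the response to large controls. Let
$g\in L^2(0,\infty;H)$, with potential $F$ as above; the time variable now runs
backwards. Define
\begin{equation}\label{LO}
\phi^{g,T}(x)=\sup\Big\{\int_0^T\big(F(s,\xi_s)-\tfrac14\dot\xi_s^2\big)ds:\
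\xi\in H^1(0,T),\ \xi_0=x\Big\}.
\end{equation}
For $T'>T$, dynamic programming bounds $\osc(\phi^{g,T'}-\phi^{g,T})$ by the
oscillation of the value function of the same problem on $[T,T']$. For every
$\tau>0$ the latter is at most
\[
\frac1{4\tau}+2\int_T^{T+\tau}|F|_\infty\,ds
\le\frac1{4\tau}+C\sqrt\tau\,\|g\|_{L^2(T,\infty;H)} .
\]
This is clear if $T'-T\le\tau$. Otherwise one changes the starting point of a
path by replacing its piece on $[T,T+\tau]$ with a straight segment of length at
most $1$. It follows that $\phi^{g,T}-\phi^{g,T}(0)$ converges uniformly, as
$T\to\infty$, to a function $\phi^g$. We put $u^g=\partial_x\phi^g$.

\begin{proposition}\label{inviscid}
Let $1\le p<\infty$ and $4\gamma p<3$. Let $r_n\to\infty$, and let $g_n\to g$
weakly in $L^2(0,\infty;H)$. Let $y_n$ solve \eqref{CB} with the control
$t\mapsto r_n^2g_n(r_n(1-t))$, any initial value and any $z_n$ with
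$\|z_n\|_{\mathcal X}\le1$. Then $y_n(1)/r_n\to u^g$ in $L^p$.
\end{proposition}

\begin{proof}
Here constants may depend on $\sup_n\|g_n\|_{L^2}$. The control of $y_n$ has
squared norm at most $Cr_n^3$. Let $F_n$ be the potential of $g_n$, and fix
$a\in(0,1)$ with $\|F_n(s)\|_{C^a}\le C\|g_n(s)\|$. Put $\ve=1/r_n$ and
$\psi_n(s,x)=\ve\phi_n(1-\ve s,x)$. By \eqref{HJ},
\[
-\partial_s\psi_n=\ve\,\partial_x^2\psi_n+(\partial_x\psi_n+\tilde z)^2+F_n,
\qquad|\tilde z|\le\ve .
\]

\emph{Step 1.} Fix $T<r_n$. For smooth data, It\^o's formula and the identity
$b^2=\sup_v(vb-v^2/4)$ give
\[
\psi_n(0,x)=\sup_v\E\Big[\psi_n(T,\xi_T)
+\int_0^T\big(F_n(s,\xi_s)+v_s\tilde z(s,\xi_s)-\tfrac14v_s^2\big)ds\Big].
\]
Here $\xi_s=x+\int_0^sv+\sqrt{2\ve}\,\beta_s$, $\beta$ is an auxiliary Brownian
motion, and $v$ is adapted. Deleting the terminal term changes the supremum by a
function whose oscillation is at most $\osc\psi_n(T)$. After that, comparison
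with $v=0$ shows that only controls with $\E\int v^2\le C_T$ matter. The same is
true in \eqref{LO}. For such controls, deleting $v\tilde z$ and
$\sqrt{2\ve}\beta$ changes the expectation by at most $C_T\ve^{a/2}$. What
remains has supremum $\phi^{g_n,T}(x)$. Thus
\begin{equation}\label{vv}
\osc\big(\psi_n(0)-\phi^{g_n,T}\big)\le\osc\psi_n(T)+C_Tr_n^{-a/2},
\end{equation}
and this extends to general data by approximation.

\emph{Step 2.} The functionals $\xi\mapsto\int_0^T(F_n-F)(s,\xi_s)\,ds$ are
equicontinuous on $C([0,T])$. They tend to zero pointwise, by weak convergence.
So they tend to zero uniformly on bounded subsets of $H^1(0,T)$. Hence
$\phi^{g_n,T}\to\phi^{g,T}$ uniformly, for each $T$.

\emph{Step 3.} Fix an integer $M\ge1$. For each $n$ there is
$T_n\in\{M,2M,\dots,M^2\}$ with $\int_{T_n}^{T_n+M}\|g_n\|^2\le C/M$. For large
$n$, apply Proposition \ref{bounds}(ii) on the corresponding interval of
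original time. Its length is $M/r_n$, and we can take $R^2=Cr_n^3/M$. We get
$\osc\psi_n(T_n)\le CM^{-1/3}$. Since $T_n$ takes finitely many values, Steps 1
and 2 give
\[
\limsup_n\osc\big(\psi_n(0)-\phi^g\big)
\le CM^{-1/3}+\sup_{T\ge M}\osc\big(\phi^{g,T}-\phi^g\big).
\]
The right side tends to zero as $M\to\infty$.

\emph{Step 4.} By Step 3, $y_n^{(i)}(1)/r_n$ converges uniformly for each $i$.
By Proposition \ref{bounds}(iii), $y_n(1)/r_n$ is a Cauchy sequence in $L^1$.
Its limit must be $u^g$. By Proposition \ref{bounds}(ii) the sequence is bounded
in $L^{p'}$ for some $p'>p$. So it converges in $L^p$.
\end{proof}

\section{Applications}

\subsection{Tails of the stochastic Burgers equation}
With the notation of Section \ref{sec4}, consider
\begin{equation}\label{SB}
dX=\big(X_{xx}+\partial_x(X^2)\big)dt+(-A)^\gamma dW_t,\qquad\gamma<\tfrac14 .
\end{equation}
The stochastic convolution is continuous in $E$, and \eqref{SB} has a unique
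mild solution with continuous paths in $H$; see \cite{DDT,DJP}. A constant factor
in front of the noise only rescales $g$ in the proofs. In particular the
normalization $\frac12\partial_x(X^2)$ of \cite{DJP} is covered, by passing to
$X/2$.

In this subsection $\mu$ is the law of $X(t)$ for any $t\ge1$ and any initial
distribution on $H$. For example, $\mu$ may be the invariant measure. By the
Markov property we may assume $t=1$. Whenever $W_A=z+Sg$ with
$\|z\|_{\mathcal X}\le1$, the function $y=X-z$ solves \eqref{CB}.

The lower bounds come from steering the solution along a prescribed profile.

\begin{lemma}\label{steer}
There are $c,C_0>0$ with the following property. Let $u$ be continuous,
piecewise smooth in $t$, smooth in $x$ and compactly supported in $0<x<1$. Assume
that $u=0$ for $t\le\frac12$ and $\int_0^1|u|_\infty dt\le1$. Put
$f=u_t-u_{xx}-\partial_x(u^2)$ and $g=(-A)^{-\gamma}f$. If $u(1)\ge h$ on an
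interval of length $\ell$, and $h\ell\ge C_0$, then
\[
\P\big(|X(1)|_p\ge\tfrac12h\ell^{1/p}\big)\ge c\,e^{-\|g\|_{L^2}^2/2},
\qquad1\le p\le\infty .
\]
\end{lemma}

\begin{proof}
By Proposition \ref{dec}(ii) it suffices to argue on the event that $z=W_A-Sg$
satisfies $\|z\|_{\mathcal X}\le1$. A suitable primitive $\psi$ of $u$ solves
\eqref{HJ} with $z=0$. The difference $\zeta=\phi-\psi$ satisfies
\[
\zeta_t=\zeta_{xx}+(\zeta_x+2z+2u)\zeta_x+z(z+2u).
\]
Proposition \ref{bounds}(i) gives $\osc\zeta(\frac12)\le C$. The maximum
principle then gives $\osc\zeta(1)\le C$. Hence
$|\int_K(X(1)-u(1))\,dx|\le C_0/2$ for every interval $K$, with a constant
$C_0\ge1$. On the given interval we get $\int X(1)\,dx\ge h\ell/2$. H\"older's
inequality concludes the proof.
\end{proof}

\noindent
We can now prove the second main result.

\begin{theorem}\label{tails}
Let $\gamma<\frac14$ and $1\le p\le\infty$, and let $\Lambda_p$ be given by
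\eqref{Lambda}. There are $c,C,r_1>0$, depending only on $\gamma$ and $p$, such
that
\[
e^{-C\Lambda_p(r)}\le\mu(|u|_p>r)\le e^{-c\Lambda_p(r)},\qquad r\ge r_1 .
\]
\end{theorem}

\begin{proof}
\emph{Upper bound.} Apply Proposition \ref{dec}(i) with $\rho=1$, and let
$R=\max(R_1,1)$. By Proposition \ref{bounds}, $|X(1)|_\infty\le C\Theta(R)$, and
$|X(1)|_p\le CR^{2/3}$ if $p<\infty$ and $4\gamma p\le3$. If $\gamma>0$ and
$p>3/(4\gamma)$, interpolation between the exponents $3/(4\gamma)$ and $\infty$
gives $|X(1)|_p\le CR^{2(1-1/p)/(3-4\gamma)}$. In every case, for large $r$,
$|X(1)|_p>r$ forces $R_1^2\ge c\Lambda_p(r)$. Now use \eqref{Rtail}.

\emph{Lower bound by one bump.} Fix $\omega\in C_c^\infty(-1,1)$ with
$0\le\omega\le1$ and $\omega=1$ on $[-\frac12,\frac12]$. Let $\ell\le\frac14$
and $h\ell\ge C_0$. Put $u=h\chi(t)\,\omega((x-\frac12)/\ell)$, where $\chi$
vanishes up to time $1-\ell/h$ and then rises linearly to $\chi(1)=1$. During
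the rise,
\[
f=\frac{h^2}\ell\Big[\omega-\frac\chi{h\ell}\omega''-\chi^2(\omega^2)'\Big]
\Big(\frac{x-1/2}\ell\Big).
\]
The $n$th sine coefficient of $f$ is at most $C_kh^2(1+n\ell)^{-k}$, for every
$k$. As $4\gamma<1$, this gives $\|g(t)\|^2\le Ch^4\ell^{4\gamma-1}$. Hence
\[
\|g\|_{L^2}^2\le Ch^3\ell^{4\gamma}.
\]
Apply Lemma \ref{steer} with $h\ell^{1/p}=4r$. The choice $\ell=\frac14$ gives
the lower bound $e^{-Cr^3}$. For $p>1$, the choice $\ell=C_0/h$ gives
$\exp(-Cr^{(3-4\gamma)/(1-1/p)})$. Only the case $\gamma=0$, $p=\infty$ remains.

\emph{Lower bound by nested bumps.} Let $\gamma=0$, let $h$ be large, and put
$l_i=2^{-i-4}$. Let $n$ be maximal with $hl_n\ge C_0$, so that $n$ is comparable
to $\log h$. Put
\[
u(t,x)=h\sum_{i=1}^n\chi_i(t)\,\omega\Big(\frac{x-\xi(t)}{l_i}\Big).
\]
We use $n$ consecutive stages, the last of which ends at $t=1$. Stage $j$ lasts
$l_j/h$. The function $\chi_j$ is $0$ before this stage, rises linearly during
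it, and is $1$ afterwards. The centre $\xi$ starts at $\frac34$ and has velocity
$-2jh$ during stage $j$. Since $\sum_jjl_j\le\frac18$, we have
$\xi\in[\frac12,\frac34]$ and $\int|u|_\infty dt\le1$. During stage $j$,
\[
f=\frac{h^2}{l_j}\,\omega\Big(\frac{x-\xi}{l_j}\Big)-u_{xx}+2(jh-u)u_x .
\]
The derivatives of $u$ in $x$ are supported in the sets
$\{l_i/2\le|x-\xi|\le l_i\}$ with $i\le j$. On the $i$th set,
\[
|jh-u|\le(j-i+1)h,\qquad|u_x|\le Ch/l_i,\qquad
|u_{xx}|\le Ch/l_i^2\le Ch^2/l_i .
\]
Hence $\|f\|^2\le Ch^4\sum_{i\le j}(j-i+1)^2/l_i\le Ch^4/l_j$. Each stage thus
costs at most $Ch^3$, and $\|g\|_{L^2}^2\le Cnh^3$. On the other hand, $u(1)=nh$
on an interval of length $l_n$. Lemma \ref{steer} gives
$\P(|X(1)|_\infty\ge nh/2)\ge ce^{-Cnh^3}$. It remains to take $h$ equal to a
large constant times $r/\log r$.
\end{proof}

\noindent
To identify the leading constant we use the inviscid profiles $u^g$, defined
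after \eqref{LO}. Put
\[
I(u)=\inf\big\{\tfrac12\|g\|_{L^2(0,\infty;H)}^2:\ u^g=u\big\},\qquad
\theta_p=\inf\{I(u):|u|_p=1\}.
\]

\begin{theorem}\label{ldp}
Let $\gamma<\frac14$, $1\le p<\infty$ and $4\gamma p<3$. As $r\to\infty$, the
laws of $u/r$ under $\mu$ satisfy a large deviation principle in $L^p(0,1)$ with
speed $r^3$ and good rate function $I$. Moreover $0<\theta_p<\infty$ and
\[
\lim_{r\to\infty}r^{-3}\log\mu(|u|_p>r)=-\theta_p .
\]
In particular, $\int\exp(\theta|u|_p^3)\,d\mu$ is finite for $\theta<\theta_p$
and infinite for $\theta>\theta_p$.
\end{theorem}

\begin{proof}
Let $g_n\to g$ weakly. Apply Proposition \ref{inviscid} to each fixed $g_n$,
with $z=0$ and zero initial value. This gives $r_n\ge n$ such that the
corresponding $y_n(1)/r_n$ is within $1/n$ of $u^{g_n}$. A second application,
to the whole sequence, shows that $u^{g_n}\to u^g$ in $L^p$. Hence $I$ has
compact sublevel sets.

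Let $K\subset L^p$ be closed and $0<b<\inf_KI$. We claim that for large $r$,
$X(1)/r\in K$ implies $R_1^2>2br^3$. If not, there are $r_n\to\infty$ and data as
in Proposition \ref{inviscid} with $\|g_n\|_{L^2}^2\le2b$ and
$(y_n(1)+z_n(1))/r_n\in K$. A weak limit point $g$ of $(g_n)$ then satisfies
$u^g\in K$ and $I(u^g)\le b$, a contradiction. By \eqref{Rtail},
$\limsup r^{-3}\log\mu(rK)\le-b$.

Let $O\subset L^p$ be open and $u^g\in O$. Put $g^{(r)}(t)=r^2g(r(1-t))$. By
Proposition \ref{inviscid}, for large $r$ the event
$\|W_A-Sg^{(r)}\|_{\mathcal X}\le1$ implies $X(1)/r\in O$. By Proposition
\ref{dec}(ii), $\liminf r^{-3}\log\mu(rO)\ge-\frac12\|g\|_{L^2}^2$. This proves
the large deviation principle.

For $b>0$, replacing $g(s)$ by $b^2g(bs)$ in \eqref{LO} shows that
$I(bu)=b^3I(u)$. So the infima of $I$ over $\{|u|_p>1\}$ and $\{|u|_p\ge1\}$
both equal $\theta_p$, and the limit follows. By Theorem \ref{tails},
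$0<\theta_p<\infty$.
\end{proof}

\subsection{Thin-film growth}
Let $H$ be the space of functions in $L^2(0,1)$ with mean zero. Consider
\begin{equation}\label{TF}
du=\big(-u''''+\nu u''-((u')^2)''\big)dt+\sqrt Q\,dW_t
\end{equation}
with periodic or Neumann conditions. Here $Qe_n=q_ne_n$, and $(q_n)$ is positive
and bounded. The equation is called stable if $A=-\partial_x^4+\nu\partial_x^2$
is negative definite. Assume that it is stable or that the conditions are of
Neumann type. Bl\"omker and Hairer \cite{BH} proved that the invariant measures
$\mu_N$ of the Galerkin approximations are tight in $H$. They also showed that
each limit point $\mu$ is the law of a stationary mild solution and has a
logarithmic moment. Polynomial moments for $\nu\ge0$ are the subject of
\cite[Section 5.2]{ES}.

\begin{cor}
For every such $\mu$ there is $\theta>0$ with
$\int e^{\theta\|u\|^2}d\mu<\infty$. In the stable case every
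$\theta<\min_n\lambda_n/q_n$ is admissible.
\end{cor}

\begin{proof}
Take $\gamma_1=\frac12$ and $E=V_{5/16}\subset W^{1,4}$. Since $\lambda_n$ is of
order $n^4$ and $\frac5{16}<\frac38$, hypothesis ${\bf(H_2)}$ holds as in
Corollary \ref{corES}. In the stable case let $B(u)=-((u')^2)''$. Because
$\int y''(y')^2=0$,
\[
\la B(y+w),y\ra=-\int y''\big(2y'w'+(w')^2\big)
\le C\|w\|_E\|y\|_{1/2}^2+C\|w\|_E^2\|y\|_{1/2}.
\]
So the Galerkin systems satisfy ${\bf(H_4)}$ with any $\alpha<1$, with
$\kappa^2\le\max_nq_n/\lambda_n$, and with $\delta$ and $\rho$ independent of
$N$. Spectral projections are contractions in $E$, so they do not decrease
$\pi_\rho$. Theorem \ref{main}(i) therefore bounds
$\int e^{\theta\|u\|^2}d\mu_N$ uniformly in $N$. The bound passes to $\mu$ by
lower semicontinuity.

For Neumann conditions and any $\nu$, \cite[Section 5]{BH} provides a cosine
polynomial $\Psi$ such that
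\[
-\|y''\|^2-\nu\|y'\|^2+\int\Psi''(y')^2\le-c\|y''\|^2
\]
for all smooth $y$ satisfying these conditions. Write the equation for $u-\Psi$
with linear part $A=-\partial_x^4$, and put all other terms into $B$. Expanding
as above, for $\|w\|_E\le2\rho\le1$ we get
\[
\la Ay+B(y+w),y\ra\le-(c-C\rho)\|y''\|^2+C\|y''\|.
\]
For small $\rho$ this gives ${\bf(H_4)}$, uniformly for large $N$. We conclude
as before.
\end{proof}

\end{document}
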